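\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\pro}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Obstructions for connection metrics]{Non-negative curvature obstructions for connection metrics}
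\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The soul theorem of Cheeger and Gromoll \cite{CG} raises the question of which
vector bundles over a compact non-negatively curved manifold carry a complete
metric with non-negative sectional curvature. The known counterexamples have
infinite fundamental group (see \cite{OW,BK}). The most direct way to put a
metric on a bundle is to choose a metric on the base, a connection, and a
metric on the fiber, and to declare the horizontal and vertical spaces
orthogonal. The result is called a \emph{connection metric}. The standard
metrics on homogeneous bundles are of this kind, and so are the almost
non-negatively curved metrics on sphere bundles in \cite{FY}.

Strake and Walschap \cite{SW} found the differential inequality that governs
non-negative curvature of connection metrics. Yang \cite{Ya} continued this
approach and obtained non-negative curvature on all plane bundles over
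$\CP^n\#\overline{\CP}{}^n$. Tapp \cite{Ta} extended the inequality to
arbitrary metrics, where it involves one more tensor, the curvature of the
fibers along the soul. This leaves two questions, which to our knowledge have
remained open. Does every vector bundle that admits non-negative curvature also
admit a non-negatively curved connection metric? Is there any topological
obstruction to such metrics over a simply connected base of non-negative
curvature? Both are settled by the following result.

\begin{main}
No non-trivial plane bundle or circle bundle over $\CP^2\#\CP^2$ admits a
connection metric with non-negative sectional curvature.
\end{main}

Here and below, the metric on the base and the connection are arbitrary. All
bundles in Theorem A do carry complete metrics with non-negative curvature.
Indeed, $\CP^2\#\CP^2$ is the quotient of $\Sph^3\times\Sph^3$ by a free
isometric action of a 2-torus \cite{To}. Every plane bundle is associated to a
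character of this torus, so O'Neill's formula applies.

\bigskip

In higher rank we find a second obstruction (see Theorem \ref{parity}). Over
$\CP^2$ it gives a classification for spin bundles of rank three and four:

\begin{main}
A spin vector bundle $E$ of rank $3$ or $4$ over $\CP^2$ admits a connection
metric with non-negative sectional curvature if and only if it is a sum of
bundles of rank at most two. The same holds for the sphere bundle of $E$.
\end{main}

In rank three the condition says that the Pontryagin number of $E$ is a square.
Infinitely many of the excluded bundles have non-negative curvature by the
construction of Grove and Ziller \cite{GZ}.

Over spheres, where the question of Cheeger and Gromoll was first asked, one
usually looks for a metric on the principal bundle. For these we show:

\begin{main}
Let $n=4m$ with $n\ne 8,16$, and let $P$ be a principal $\SO(n)$ bundle over
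$\Sph^n$ with Euler number $e\ne0$ and Pontryagin number $p$. If $P$ admits a
connection metric with non-negative sectional curvature, then $p=0$ or
$p=\pm2e$.
\end{main}

The pairs $(e,p)$ that occur form a lattice of rank two, so most bundles are
excluded. In particular, the principal $\SO(4)$ bundles of the exotic Milnor
spheres admit no such metric, although they are non-negatively curved by
\cite{GZ}.

\bigskip

The earlier obstructions known to us require more than non-negative curvature.
Those of Derdzi\'nski--Rigas \cite{DR} and Florit--Ziller \cite{FZ} concern fat
connections, for which all planes spanned by a horizontal and a vertical vector
are positively curved. Those of Dur\'an--Speran\c{c}a \cite{DS} concern
connections pulled back by a given map.

Our method is modeled on the cohomogeneity one obstructions of Grove, Verdiani,
Wilking and Ziller \cite{GVWZ}. There, a well chosen 2-plane yields an
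inequality $|\delta'|\le C\delta$ for a function $\delta$ that has to vanish
somewhere but not everywhere. Here the group action is absent. The role of
$\delta$ is taken over by components of the curvature of the connection, and
the zeros are forced by characteristic classes. For Theorem A we also need such
an inequality for the Pfaffian of the curvature form. It holds only in certain
directions, but this suffices to show that the form remains closed when it is
cut off along the zeros of its Pfaffian.

\bigskip

Section 1 contains the curvature estimates. Theorem A is proved in Section 2,
and Theorems B and C in Section 3.

\section{Connection metrics and their curvature}

Let $\G$ be a compact Lie group with a bi-invariant metric $Q$, let $P\to B$ be
a principal $\G$ bundle over a closed connected manifold, and let $F$ be a
$\G$-manifold. A Riemannian metric on $M=P\times_{\G}F$ is a \emph{connection
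metric} if $M\to B$ is a Riemannian submersion with totally geodesic fibers
whose horizontal distribution is induced by a principal connection on $P$.
Parallel transport then maps fibers isometrically to fibers. For a vector
bundle $E$ of rank $k$ over a simply connected base we take $\G=\SO(k)$ and
$F=\R^k$, and for its sphere bundle $F=\Sph^{k-1}$. We do not require the fibers
to be rotationally symmetric. For $P$ itself we take $F=\G$.

Let $\fg_x$ be the fiber of the adjoint bundle at $x\in B$, and let $\Omega$ be
the curvature of the connection, a 2-form with values in this bundle. For
$u\in\fg_x$ and $X\in T_xB$ we define 2-forms on $T_xB$ by
\[
\Omega^u=Q(\Omega,u),\qquad (\nabla_X\Omega)^u=Q(\nabla_X\Omega,u).
\]
By the Ambrose--Singer theorem, the holonomy algebra $\fh_x\subset\fg_x$ is
spanned by the parallel transports to $x$ of all values of $\Omega$.

Every $\xi\in\fg_x$ induces a vector field $\xi^*$ on the fiber over $x$. A
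vertical vector $V$ at a point $q$ of this fiber determines $u\in\fg_x$ by
\begin{equation}\label{moment}
Q(u,\xi)=\pro{\xi^*(q)}{V}\qquad\text{for all }\xi\in\fg_x .
\end{equation}
We call the elements $u$ obtained in this way \emph{admissible}. Since
$\pro{\cdot}{V}$ runs through all covectors of the fiber, this notion does not
depend on the metric, and it is preserved by parallel transport. If $F=\G$,
every $u$ is admissible. If $F=\R^k$ or $\Sph^{k-1}$, then $\fg_x=\Lambda^2E_x$
and the admissible elements are the decomposable ones $v\wedge w$. For $k\le3$
these are again all elements.

\smallskip

For the rest of this section $M$ carries a connection metric with non-negative
sectional curvature, and $c\ge0$ is a constant with $\sec_B\le c^2$. The first
lemma is the inequality of \cite{SW} (see also \cite{CDR}). We include its
proof in the generality needed here.

\begin{lem}\label{basic}
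If $u\in\fg_x$ is admissible and $X,Y\in T_xB$, then
\[
|(\nabla_X\Omega)^u(X,Y)|\le c\,|X|\,|Y|\,|\iota_X\Omega^u| .
\]
\end{lem}

\begin{proof}
Choose $V$ as in \eqref{moment} and lift $X,Y$ horizontally to $q$. O'Neill's
tensor $A$ satisfies
\begin{equation}\label{Atensor}
\pro{A_XY}{V}=-\tfrac12\,\Omega^u(X,Y).
\end{equation}
Along the horizontal geodesic with initial vector $X$, extend $Y$ as the lift of
a parallel field, and extend $V$ by the differentials of the parallel transport
maps. Then $u$ is parallel. Moreover $\nabla_XY$ is vertical, and $\nabla_XV$ is
horizontal because the fibers are totally geodesic. Differentiating
\eqref{Atensor} therefore gives
$\pro{(\nabla_XA)_XY}{V}=-\frac12(\nabla_X\Omega)^u(X,Y)$. O'Neill's formulas
\cite[9.28]{Be} now read
\begin{align*}
\pro{R(V,X)X}{V}&=|A_XV|^2=\tfrac14\,|\iota_X\Omega^u|^2,\\
|\pro{R(Y,X)X}{V}|&=\tfrac12\,|(\nabla_X\Omega)^u(X,Y)|,\\
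\pro{R(Y,X)X}{Y}&\le c^2\,|X|^2|Y|^2 .
\end{align*}
The planes spanned by $X$ and $V+rY$ have non-negative curvature for all
$r\in\R$. Thus the square of the second expression is at most the product of the
other two.
\end{proof}

The Bianchi identity turns this into a bound on the full covariant derivative.

\begin{lem}\label{full}
If $u\in\fg_x$ is admissible and $X,Y,Z\in T_xB$ are unit vectors, then
\[
|(\nabla_X\Omega)^u(Y,Z)|\le
c\,\bigl(2|\iota_X\Omega^u|+|\iota_Y\Omega^u|+|\iota_Z\Omega^u|\bigr).
\]
\end{lem}

\begin{proof}
Write $D_X=(\nabla_X\Omega)^u$ and
\begin{align*}
S(X,Y;Z)&=D_X(Y,Z)+D_Y(X,Z)\\
&=D_{X+Y}(X+Y,Z)-D_X(X,Z)-D_Y(Y,Z).
\end{align*}
Lemma \ref{basic} and $|X+Y|\le2$ imply
\[
|S(X,Y;Z)|\le 3c\,\bigl(|\iota_X\Omega^u|+|\iota_Y\Omega^u|\bigr).
\]
The Bianchi identity $D_X(Y,Z)+D_Y(Z,X)+D_Z(X,Y)=0$ gives
\[
3D_X(Y,Z)=S(X,Y;Z)-S(X,Z;Y),
\]
and the claim follows.
\end{proof}

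The next statement is a version of an Ambrose--Singer type theorem of
Speran\c{c}a \cite{Sp}; compare also \cite{DS}.

\begin{cor}\label{zeros}
Let $u(t)$ be admissible and parallel along a curve in $B$. If $\Omega^{u(t)}$
vanishes for one $t$, then it vanishes for all $t$. Consequently
$\Omega^u\neq0$ for every admissible $u\in\fg_x$ that is not orthogonal to
$\fh_x$.
\end{cor}

\begin{proof}
We may assume that the curve has unit speed. By Lemma \ref{full}, the function
$f=|\Omega^{u(t)}|^2$ satisfies $|f'|\le Cf$ for some constant $C$. Hence $f$ is
either positive or identically zero. If $\Omega^u=0$, it follows that all
parallel transports of $u$ are orthogonal to all values of $\Omega$, that is,
$u\perp\fh_x$.
\end{proof}

\section{Obstructions and Proof of Theorem A}

In this section $B$ is a closed oriented 4-manifold, $M\to B$ carries a
non-negatively curved connection metric, and $u$ is a parallel admissible
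section of the adjoint bundle. Then $\omega=\Omega^u$ is a closed 2-form on $B$.
For a plane bundle or a circle bundle we can take for $\omega$ the curvature form
itself. We define the Pfaffian $\delta$ by
\[
\omega\wedge\omega=2\delta\,\vol .
\]
At a zero of $\delta$ we have no bound for $d\delta$ in terms of $\delta$. We do
have one for its component along the kernel of $\omega$:

\begin{lem}\label{pfaff}
There is a constant $C$ with $|d\delta\wedge\omega|\le C\,|\delta|$ on $B$.
\end{lem}

\begin{proof}
At a given point choose an oriented orthonormal basis $e_1,\dots,e_4$ with
\[
\omega=\lambda\,e^1\wedge e^2+\mu\,e^3\wedge e^4,\qquad |\lambda|\ge|\mu| .
\]
At this point $\delta=\lambda\mu$ and
\[
d\delta(X)=\lambda\,(\nabla_X\omega)(e_3,e_4)+\mu\,(\nabla_X\omega)(e_1,e_2).
\]
By Lemma \ref{full}, all components of $\nabla\omega$ are at most $4c|\lambda|$
in absolute value. The same lemma gives
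$|(\nabla_{e_i}\omega)(e_3,e_4)|\le4c|\mu|$ for $i=3,4$. Hence
\[
|d\delta(e_i)|\le 8c\,\lambda^2\quad (i=1,2),\qquad
|d\delta(e_i)|\le 8c\,|\delta|\quad (i=3,4).
\]
The four components of $d\delta\wedge\omega$ are $\mu\,d\delta(e_i)$ for $i=1,2$
and $\lambda\,d\delta(e_i)$ for $i=3,4$. Each is at most $8c\,|\lambda|\,|\delta|$
in absolute value, and $\lambda$ is bounded on $B$.
\end{proof}

This has the following global consequence. No regularity of the zero set of
$\delta$ is needed for it.

\begin{lem}\label{sign}
If $\delta$ is negative somewhere, then $H^2(B;\R)$ contains a class of negative
square.
\end{lem}

\begin{proof}
Let $\eta$ be the bounded 2-form that equals $\omega$ on $U=\{\delta<0\}$ and
vanishes elsewhere. We first show that $\eta$ is weakly closed.

Fix a smooth function $\varphi\colon\R\to[0,1]$ with $\varphi=1$ on
$(-\infty,-2]$ and $\varphi=0$ on $[-1,\infty)$, and set
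$\varphi_\epsilon=\varphi(\delta/\epsilon)$. As $\epsilon\to0$, the forms
$\varphi_\epsilon\omega$ converge pointwise and boundedly to $\eta$. Their
differentials
\[
d(\varphi_\epsilon\omega)=\epsilon^{-1}\varphi'(\delta/\epsilon)\,
d\delta\wedge\omega
\]
vanish outside the set $\{-2\epsilon\le\delta\le-\epsilon\}$, so they converge
pointwise to $0$. By Lemma \ref{pfaff} they are bounded by $2C\max|\varphi'|$.
Stokes' theorem and dominated convergence thus give
\begin{equation}\label{closed}
\int_B\eta\wedge d\alpha=0\qquad\text{for every smooth 1-form }\alpha .
\end{equation}

By \eqref{closed}, the Hodge decomposition of $\eta$ in $L^2$ has no coexact
part. Hence $\eta=h+\beta$, where $h$ is harmonic and $\beta$ is an $L^2$ limit
of smooth exact forms. We have $\int_B\eta\wedge\beta=0$ by \eqref{closed}, and
$\int_B h\wedge\beta=0$ since $h$ is closed. Therefore
\[
\int_B h\wedge h=\int_B\eta\wedge\eta=2\int_U\delta\,\vol<0 .\qedhere
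\]
\end{proof}

\begin{thm}\label{definite}
If $B$ is simply connected, its intersection form is definite, and $b_2(B)$ is
even, then $\omega=0$.
\end{thm}

\begin{proof}
Orient $B$ so that the intersection form is positive definite. Then
$\delta\ge0$ by Lemma \ref{sign}. Suppose that $\omega$ is not identically zero.
By Corollary \ref{zeros} it has no zeros. Its self-dual and anti-self-dual parts
satisfy
\[
|\omega^+|^2-|\omega^-|^2=2\delta\ge0,
\]
so $\omega^+$ has no zeros either. Thus $\omega^+$ defines an almost complex
structure compatible with the orientation.

Let $c_1$ be its first Chern class and $\sigma=b_2$ the signature of $B$. Then
$c_1^2=2\chi+3\sigma=4+5b_2$. Since $c_1$ is a characteristic element of a
unimodular form, we also have $c_1^2\equiv\sigma=b_2\pmod 8$. Hence $b_2$ is
odd, a contradiction.
\end{proof}

Theorem \ref{definite} applies to $B=\CP^2\#\CP^2$. A non-negatively curved
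connection metric on a plane bundle or a circle bundle over $B$ therefore comes
from a flat connection. As $B$ is simply connected, the bundle is trivial. This
proves Theorem A.

\begin{rem*}
The homogeneous circle bundles over $\CP^2$ and $\Sph^2\times\Sph^2$ show that
the parity of $b_2$ and the definiteness are both needed. Note also that an
invariant metric on a principal circle bundle is a connection metric exactly when
the fibers have constant length. So a non-trivial circle bundle over
$\CP^2\#\CP^2$ has invariant metrics with non-negative curvature, but in each of
them the length of the fibers varies.
\end{rem*}

\section{Other Examples and Proofs of Theorems B and C}

When the holonomy is not abelian, Corollary \ref{zeros} alone restricts the
topology of the bundle. We begin with a 4-dimensional base.

\begin{thm}\label{parity}
Let $E$ be a vector bundle of rank $3$ or $4$ over a closed simply connected
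$4$-manifold $B$. Suppose that $E$, or its sphere bundle, has a non-negatively
curved connection metric. Then one of the following holds:
\begin{itemize}
\item[a)] the holonomy is abelian, and $E$ is a sum of parallel subbundles of
rank at most two;
\item[b)] $w_2(E)^2=w_2(B)^2$, or equivalently $p_1(E)\equiv\chi(B)\pmod 2$.
\end{itemize}
\end{thm}

\begin{proof}
We use $\Z_2$ coefficients, so that $H^1(B)=H^3(B)=0$. The two conditions in (b)
are equivalent because $w_2(E)^2$ is the reduction of $p_1(E)$, and
$w_2(B)^2=w_4(B)$ by the Wu formula. Set $\Lambda=\Lambda^2T^*B$. Its self-dual
and anti-self-dual summands both have second Stiefel--Whitney class $w_2(B)$.
Hence
\begin{equation}\label{wLambda}
w(\Lambda)=1+w_2(B)^2 .
\end{equation}

The holonomy group is connected. If it is abelian, it lies in a maximal torus and
(a) holds. So assume that the holonomy algebra $\fh$ is not abelian.

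\smallskip

Suppose first that $\fh\ne\fso(4)$. We claim that there is a rank three subbundle
$W\subset\Lambda^2E$ with $w_2(W)=w_2(E)$ on which $u\mapsto\Omega^u$ is
injective. By the list of subalgebras of $\fso(4)=\fso(3)\oplus\fso(3)$, there
are two cases.

In the first case $\fh=\Lambda^2E'$, where $E'$ is a parallel subbundle of rank
three, and $E=E'$ or $E=E'\oplus\R$. All elements of $W=\Lambda^2E'\cong E'$ are
decomposable, so the claim follows from Corollary \ref{zeros}.

In the second case $E$ has rank four and, for a suitable orientation, $\fh$ is
the sum of $\Lambda^+E$ and a subspace of $\Lambda^-E$ of dimension at most one.
Let $W=\Lambda^+E$, which satisfies $w_2(W)=w_2(E)$. Given $u_+\ne0$ in $W$,
choose $u_-\in\Lambda^-E$ orthogonal to $\fh$ with $|u_-|=|u_+|$. Then
$u=u_++u_-$ is decomposable and not orthogonal to $\fh$. Since $\Omega$ takes
values in $\fh$, we obtain $\Omega^{u_+}=\Omega^u\ne0$. This proves the claim.

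We can now write $\Lambda\cong W\oplus W'$ with $W'$ of rank three. The degree
four part of $w(W')=w(\Lambda)\,w(W)^{-1}$ gives
\[
0=w_4(W')=w_2(B)^2+w_2(E)^2,
\]
which is (b).

\smallskip

Suppose next that $\fh=\fso(4)$. Let $\Gr_2(E)\to B$ be the bundle of unoriented
2-planes in $E$, let $\tau$ be its tautological plane bundle, and set
$a=w_1(\tau)$. We use the same symbols for bundles and classes on $B$ and for
their pullbacks. The complement $\tau^\perp$ of $\tau$ in $E$ has rank two, so
the degree three part of $w(\tau^\perp)=w(E)\,w(\tau)^{-1}$ yields
\[
a^3=w_2(E)\,a .
\]
The line bundle $\Lambda^2\tau$ consists of decomposable elements. By Corollary
\ref{zeros}, the map $u\mapsto\Omega^u$ is thus a nowhere vanishing section of the
rank six bundle $\operatorname{Hom}(\Lambda^2\tau,\Lambda)$. The top
Stiefel--Whitney class of this bundle must vanish, and by \eqref{wLambda} it is
\[
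a^6+w_2(B)^2a^2=\bigl(w_2(E)^2+w_2(B)^2\bigr)\,a^2 .
\]
The class $a^2$ is non-zero on the fiber $\Gr_2(\R^4)$, whose cohomology is
generated by the Stiefel--Whitney classes of $\tau$. The Leray--Hirsch theorem
now implies (b).
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $w_2(\CP^2)^2\ne0$, a spin bundle violates (b). So it has to split as in
(a). Conversely, a sum of bundles of rank at most two over $\CP^2$ is associated
to the Hopf bundle by a homomorphism $\Sph^1\to\SO(k)$. The quotient metrics on
$\Sph^5\times_{\Sph^1}\R^k$ and $\Sph^5\times_{\Sph^1}\Sph^{k-1}$ are connection
metrics, and they have non-negative curvature by O'Neill's formula.
\end{proof}

Spin bundles of rank three over $\CP^2$ are classified by their Pontryagin number,
which can be any multiple of $4$ (see \cite{DW}). The split ones are those for
which it is a square. On the other hand, all those with $p_1\equiv0\pmod8$ carry
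complete metrics with non-negative curvature. Indeed, they are pulled back from
$\Sph^4$ by the $\SO(3)$ equivariant two-fold branched cover $\CP^2\to\Sph^4$. By
\cite[Theorem F]{GZ}, their principal bundles inherit cohomogeneity one actions
with singular orbits of codimension two, and \cite[Theorem E]{GZ} applies.

The two obstructions can also be combined:

\begin{cor}
A vector bundle of rank at most four over $\CP^2\#\CP^2$ with odd Pontryagin
number admits no connection metric with non-negative curvature.
\end{cor}

\begin{proof}
By Theorem A we may assume that the rank is $3$ or $4$. The Euler characteristic
of the base is even, so a non-negatively curved connection metric would fall under
case (a) of Theorem \ref{parity}. The unit bivector $u$ of each parallel plane
subbundle is parallel and admissible, and $\Omega^u$ is the curvature of that
subbundle. By Theorem \ref{definite} the connection is flat, so $p_1=0$.
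\end{proof}

\begin{proof}[Proof of Theorem C]
Let $E$ be the vector bundle of rank $n$ associated to $P$, and let
$\gH\subset\SO(n)$ be the closure of the holonomy group. This is a connected
group, and $P$ has a clutching map $\Sph^{n-1}\to\gH$. Composing it with an orbit
map $\gH\to\Sph^{n-1}$ gives a map of degree $\pm e\neq0$. Hence $\gH$ is
transitive on $\Sph^{n-1}$. We now use the classification of transitive actions
on spheres (see \cite[7.13]{Be}). Since $n=4m\neq 8,16$, either $\gH=\SO(n)$, or
$\gH$ is conjugate in $\mathsf{O}(n)$ to a subgroup of $\U(2m)$, or $m\geq3$ and
$\gH$ is conjugate to $\Sp(m)\Sp(1)$.

If $\gH\subset\U(2m)$, then $E$ is a complex bundle over $\Sph^{4m}$, and
$p=\pm2c_{2m}=\pm2e$. If $\gH=\Sp(m)\Sp(1)$ with $m\ge3$, then
$\pi_{n-1}(\Sp(1))$ is finite. A non-zero multiple of the clutching map therefore
comes from $\Sp(m)\subset\U(2m)$. As $e$ and $p$ are additive on
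$\pi_{n-1}(\SO(n))$, we again get $p=\pm2e$.

Finally, let $\gH=\SO(n)$. The holonomy algebra is an ideal of $\fso(n)$ that
generates a dense subgroup, so it is all of $\fso(n)$. Every element of
$\Lambda^2E$ is admissible, because $F=\G$. By Corollary \ref{zeros}, the map
$u\mapsto\Omega^u$ is injective. Comparing ranks, we obtain
\[
\Lambda^2E\cong\Lambda^2T\Sph^n .
\]
The right hand side is stably trivial, since its sum with $T\Sph^n$ is
$\Lambda^2(T\Sph^n\oplus\R)$. Write the Chern character of $E_\C=E\otimes\C$ as
$n+z$, where $z\in H^n(\Sph^n;\mathbb{Q})$ is a non-zero constant times the
Pontryagin class. The Adams operation $\psi^2$ multiplies $z$ by $2^{2m}$, and so
\[
\ch(\Lambda^2E_\C)=\tfrac12\bigl(\ch(E_\C)^2-\ch(\psi^2E_\C)\bigr)
=\tbinom n2+\bigl(4m-2^{2m-1}\bigr)z .
\]
The coefficient of $z$ vanishes only for $m=2$. Thus $z=0$, that is, $p=0$.
\end{proof}

The Milnor spheres are the $\Sph^3$ bundles over $\Sph^4$ with $e=\pm1$. For these
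$p\equiv2\pmod4$, and $p=\pm2$ occurs only for the Hopf bundle. Theorem C
therefore excludes the principal bundles of all the others. It does not exclude
connection metrics on the sphere bundles themselves, for which only decomposable
elements are admissible. We do not know whether an exotic Milnor sphere has a
connection metric with non-negative curvature.

\end{document}
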